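\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}

\title[Joins of subgroupoids and maximal subgroups]
{Joins of subgroupoids and maximal subgroups \\
of topological full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

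\begin{abstract}
We give a short proof of Matui's maximality criterion for the normalizers
associated with prime subgroupoids of the groupoid of an irreducible
shift of finite type.
The proof rests on one elementary fact: for open subgroupoids with
infinite orbits, the alternating group of their join is generated by
their alternating groups.
No graph model, homology or classification of prime subgroupoids
is needed.
With the alternating group in place of the commutator subgroup,
the criterion extends to every effective ample groupoid with Cantor
unit space and infinite orbits.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The topological full group of an ample groupoid has many subgroups
that come from subgroupoids, and it is natural to ask which of them
are maximal.
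Matui \cite{Ma26c} has answered this question for the groupoids of
irreducible one-sided shifts of finite type (SFT groupoids).
We derive his criterion from a direct computation with three-cycles,
in which the shift plays no role.

Belk, Bleak, Quick and Skipper \cite{BBQS25} proved that the stabilizers
of many simple type systems, including all finite ones, are maximal in
Thompson's group $V$.
Grigorchuk and Vorobets \cite{GV26} obtained maximal subgroups of
topological full groups from closed sets and clopen partitions.
Matui treated semidirect products by cyclic groups of prime order in
\cite{Ma26a}, and closed-set stabilizers in all groups containing the
commutator subgroup in \cite{Ma26b}.
In \cite{Ma26c} he showed that simple type systems correspond to prime
subgroupoids, and proved the theorem below.

Let $\cH$ be an effective ample groupoid with Cantor unit space $X$.
Its topological full group is denoted by $\sF(\cH)$, the commutator
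subgroup of this group by $\sD(\cH)$, and the quotient map by
$\pi:\sF(\cH)\to\sF(\cH)/\sD(\cH)$.
An open subgroupoid $\cG\subsetneq\cH$ containing $X$ is \emph{prime}
if no open subgroupoid lies strictly between $\cG$ and $\cH$.

\begin{maintheorem}[{\cite[Corollary 6.11]{Ma26c}}]\label{intro:Matui}
Let $\cH$ be the SFT groupoid of an irreducible matrix which is not
a permutation matrix.
Suppose that $\cG\subsetneq\cH$ is prime, and let $N$ be the normalizer
of $\sF(\cG)$ in $\sF(\cH)$.
If $\Gamma$ is a group with $\sD(\cH)\subset\Gamma\subset\sF(\cH)$,
then $\Gamma\cap N\neq\Gamma$, and
\[
\Gamma\cap N\text{ is maximal in }\Gamma
\iff\pi(\Gamma\cap N)=\pi(\Gamma).
\]
The equality on the right always holds when $\cG$ is not minimal.
It also holds when $\Gamma=\sD(\cH)$, so that $N\cap\sD(\cH)$ is
a maximal subgroup of $\sD(\cH)$.
\end{maintheorem}

We prove this as Corollary~\ref{cor:Matui}.
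The proof in \cite{Ma26c} divides prime subgroupoids into three classes.
The two nonminimal classes are handled with the results of \cite{Ma26b}.
A minimal $\cG$ is modelled by a countable graph and shown to be AF or
purely infinite.
This makes available an extension lemma, which is deduced in \cite{Ma26a}
from cancellation and Li's homology exact sequence.
An overgroup of $\sD(\cG)$ is then analysed through an auxiliary
equivalence relation on finite paths.

We replace these steps by the next theorem, whose proof takes about
a page.
Call a groupoid \emph{aperiodic} if all its orbits are infinite.
For an open subgroupoid $\cG\subset\cH$, let $\sA(\cG)$ be Nekrashevych's
alternating group \cite{Ne19}, which is generated by the three-cycles
of $\cG$.
The \emph{join} $\bigvee_i\cG_i$ of a family of subgroupoids is
the subgroupoid that they generate.

\begin{maintheorem}\label{intro:join}
For every family $(\cG_i)_{i\in I}$ of aperiodic open subgroupoids
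of $\cH$,
\[
\sA\Bigl(\bigvee_{i\in I}\cG_i\Bigr)
=\bigl\langle\,\sA(\cG_i)\mid i\in I\,\bigr\rangle.
\]
\end{maintheorem}

This is Theorem~\ref{thm:join}.
To see how it applies, suppose that $\cG$ is prime and aperiodic, and
that a group $L\supset\sA(\cG)$ does not normalize $\cG$.
By primeness the $L$-conjugates of $\cG$ generate $\cH$.
Their alternating groups lie in $L$, and hence so does $\sA(\cH)$.
If a prime subgroupoid has a finite orbit, we apply the same theorem
to the reductions of $\cH$ to the complements of the translates of
that orbit.
The result is the following criterion, in which $\cH$ need not even
be minimal.

\begin{maintheorem}\label{intro:general}
Let $\cH$ be aperiodic, let $\cG\subsetneq\cH$ be prime, and let $N$ be
the normalizer of $\sF(\cG)$ in $\sF(\cH)$.
If $\Gamma$ is a group with $\sA(\cH)\subset\Gamma\subset\sF(\cH)$,
then $\Gamma\cap N\neq\Gamma$, and $\Gamma\cap N$ is maximal in $\Gamma$
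exactly when $(\Gamma\cap N)\sA(\cH)=\Gamma$.
\end{maintheorem}

This is Theorem~\ref{thm:criterion}.
Theorems~\ref{intro:join} and~\ref{intro:general} are proved from the
definitions.
To pass to Theorem~\ref{intro:Matui} we quote two facts from \cite{Ma15}:
SFT groupoids are minimal and purely infinite, and the commutator
subgroup is simple for such groupoids.

Theorem~\ref{intro:join} has several antecedents.
Kittrell and Tsankov \cite[Theorem 4.7]{KT10} showed that the full groups
of a sequence of measure-preserving equivalence relations generate a dense
subgroup of the full group of their join.
For two overlapping clopen reductions of a minimal groupoid,
Theorem~\ref{intro:join} is the alternating version of Property~E
of \cite{GV26}.
Our proof, which first gains multiple transitivity and then conjugates
a three-cycle, is modelled on Jordan's theorem that a primitive group
containing a three-cycle contains the alternating group
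\cite[Theorem 3.3A]{DM96}.
Cutting a three-cycle into small pieces and conjugating each piece is
a device from the proof of \cite[Theorem 4.1]{Ne19}.
The plan of attaching an intermediate object to an overgroup comes from
\cite{BBQS25,Ma26c}, and the final passage from generation to maximality
is the same as in \cite{Ma26c}.

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:join} proves Theorem~\ref{intro:join}, and
Section~\ref{sec:prime} deduces Theorems~\ref{intro:general}
and~\ref{intro:Matui}.
Section~\ref{sec:complements}, on which nothing else depends, recovers
Matui's trichotomy and gives two examples.
The further applications of Theorem~\ref{intro:Matui} in \cite{Ma26c},
such as the uncountable families of maximal subgroups, are not
revisited here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

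\subsection{Ample groupoids and topological full groups}

In the whole paper, $\cH$ is a second countable Hausdorff \'etale
groupoid whose unit space $X$ is a Cantor set.
We assume that $\cH$ is effective, so that its arrows are the germs of
the local homeomorphisms defined by its bisections.
The source and range of an arrow $g$, which we call its endpoints, are
denoted by $s(g)$ and $r(g)$.
Compact open bisections form a basis of the topology.
Products of open sets are open, so a join of open subgroupoids is open.
A subgroupoid is wide if it contains $X$, and minimal if its orbits are
dense in its unit space.
Minimal wide subgroupoids are aperiodic.
For an open set $O\subset X$ we put $\cH|O:=r^{-1}(O)\cap s^{-1}(O)$.

The topological full group $\sF(\cH)$ is the group of compact open
bisections $\alpha$ with $s(\alpha)=r(\alpha)=X$.
It acts faithfully on $X$, and we use the same letter for the bisection
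and for the homeomorphism.
Thus \emph{$\alpha$ contains an arrow $g$} when $g$ is the germ of
$\alpha$ at $s(g)$.
In particular, $\alpha$ contains a set $S\subset X$ of units when it is
the identity on a neighborhood of $S$.
If $g\in\alpha$ and $h\in\beta$ are composable, then $gh\in\alpha\beta$.
For a wide open subgroupoid $\cG$, the group $\sF(\cG)$ consists of
those $\alpha\in\sF(\cH)$ with $\alpha\subset\cG$.

\subsection{Three-cycles}

A compact open bisection $U$ with $s(U)\cap r(U)=\emptyset$ defines
an involution $\tau_U\in\sF(\cH)$, which contains $U\cup U^{-1}$ and is
the identity outside $s(U)\cup r(U)$.
Suppose that $U,V$ are compact open bisections with a common source $W$,
and that $W$, $r(U)$, $r(V)$ are pairwise disjoint.
The \emph{three-cycle}
\[
\sigma(U,V):=\tau_V\tau_U=[\tau_U,\tau_V]
\]
contains $U$, $VU^{-1}$ and $V^{-1}$, and is the identity outside
$W\cup r(U)\cup r(V)$.
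For every clopen partition $W=W_1\sqcup\dots\sqcup W_n$ we have
\begin{equation}\label{eq:split}
\sigma(U,V)=\sigma(UW_1,VW_1)\cdots\sigma(UW_n,VW_n).
\end{equation}

For an open subgroupoid $\cG\subset\cH$, not necessarily wide, let
$\sA(\cG)\subset\sF(\cH)$ be the group generated by the three-cycles
$\sigma(U,V)$ with $U,V\subset\cG$.
Conjugating $U$ and $V$ gives
\begin{equation}\label{eq:conj}
\alpha\sA(\cG)\alpha^{-1}=\sA(\alpha\cG\alpha^{-1})
\qquad(\alpha\in\sF(\cH)).
\end{equation}
Hence $\sA(\cH)$ is normal in $\sF(\cH)$.
If $\cG$ is wide, then $\sA(\cG)\subset\sD(\cG)$.

\begin{lemma}\label{lem:small}
Let $\cG\subset\cH$ be an aperiodic open subgroupoid.
\begin{enumerate}
\item Every arrow of $\cG$ is a product of arrows of $\cG$ with
distinct endpoints.
\item If $g\in\cG$ has distinct endpoints and
$S\subset X\setminus\{s(g),r(g)\}$ is finite, then some element of
$\sA(\cG)$ contains $\{g\}\cup S$.
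\end{enumerate}
\end{lemma}

\begin{proof}
(1)\:
If $s(g)=r(g)$, take $h\in\cG$ with $s(h)=s(g)\neq r(h)$ and write
$g=h^{-1}(hg)$.

(2)\:
Take $h\in\cG$ with $s(h)=s(g)$ and $r(h)\notin S\cup\{s(g),r(g)\}$.
Choose compact open bisections $U\ni g$ and $V\ni h$ in $\cG$ with
a common source, so small that $s(U)$, $r(U)$, $r(V)$ and $S$ are
pairwise disjoint.
Then $\sigma(U,V)$ contains $\{g\}\cup S$.
\end{proof}

\subsection{Purely infinite groupoids}

This subsection is needed only for the passage from
Theorem~\ref{intro:general} to Theorem~\ref{intro:Matui}.
The groupoid $\cH$ is purely infinite if every clopen set $B\subset X$
is the source of two compact open bisections whose ranges are disjoint
subsets of $B$.

\begin{theorem}[{\cite[Lemma 6.1 and Theorem 4.16]{Ma15}}]\label{thm:quoted}
\leavevmode
\begin{enumerate}
\item The SFT groupoid of an irreducible matrix which is not a permutation
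matrix has Cantor unit space and is effective, minimal and purely infinite.
\item If $\cH$ is minimal and purely infinite, then $\sD(\cH)$ is simple.
\end{enumerate}
\end{theorem}

In the situation of (2), the group $\sA(\cH)$ is a nontrivial normal
subgroup of $\sD(\cH)$.
Therefore $\sA(\cH)=\sD(\cH)$, as noted in \cite[Section 4]{Ne19}.

The next lemma is obtained from homology in \cite[Lemma 2.9]{Ma26a}.
For purely infinite groupoids, the usual fragmentation argument suffices.

\begin{lemma}\label{lem:local}
Let $\cH$ be minimal and purely infinite, and let $W\subset X$ be
a nonempty clopen set.
Every $\alpha\in\sF(\cH)$ is congruent modulo $\sD(\cH)$ to an element
which is the identity outside $W$.
\end{lemma}

\begin{proof}
Suppose first that $\alpha$ is the identity on a nonempty clopen set
$B\subset W$.
By minimality and compactness, $X\setminus B$ is the disjoint union of
the sources of compact open bisections $U_1,\dots,U_n$ with ranges in $B$.
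Iterating pure infiniteness gives compact open bisections $V_1,\dots,V_n$
with source $B$ and pairwise disjoint ranges in $B$.
Then $U:=\bigsqcup_jV_jU_j$ has source $X\setminus B$ and range in $B$,
so the conjugate $\tau_U\alpha\tau_U$ is the identity outside $B$.

Otherwise $\alpha$ moves a point of $W$.
Choose a nonempty clopen set $B\subset W$ with $B\cap\alpha(B)=\emptyset$
and $W\not\subset B\cup\alpha(B)$, and let $\tau$ be the involution
defined by the bisection $\alpha B$.
Each of $\tau$ and $\tau\alpha$ is the identity on a nonempty clopen
subset of $W$.
Apply the first case to the two factors of $\alpha=\tau(\tau\alpha)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Joins of subgroupoids}\label{sec:join}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $(\cG_i)_{i\in I}$ is a family of aperiodic open
subgroupoids of $\cH$, and
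\[
\cK:=\bigvee_{i\in I}\cG_i,\qquad
L:=\bigl\langle\,\sA(\cG_i)\mid i\in I\,\bigr\rangle.
\]
Every unit of $\cK$ is a unit of some $\cG_i$.
We first show that $L$ realizes each arrow of $\cK$ without disturbing
a given finite set.
We then use this to conjugate small three-cycles of $\cK$ into
the groups $\sA(\cG_i)$.

\begin{lemma}\label{lem:germ}
For every $k\in\cK$ and every finite set
$S\subset X\setminus\{s(k),r(k)\}$, some element of $L$ contains
$\{k\}\cup S$.
\end{lemma}

\begin{proof}
Let $\cP$ be the set of those $k\in\cK$ for which the assertion holds
for all $S$.
By Lemma~\ref{lem:small}, every arrow of $\cK$ is a product of elements
of $\cP$.
So it is enough to show that $\cP$ is closed under products.
Let $k_1,k_2\in\cP$ be composable, put
\[
x:=s(k_1),\qquad z:=r(k_1)=s(k_2),\qquad y:=r(k_2),
\]
and let $S\subset X\setminus\{x,y\}$ be finite.

If $z\notin S$, choose $\alpha_j\in L$ containing $\{k_j\}\cup S$
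for $j=1,2$.
Then $\alpha_2\alpha_1$ contains $\{k_2k_1\}\cup S$.

If $z\in S$, we first move $z$ out of the way.
Choose $i$ with $z\in\cG_i$, and then $g\in\cG_i$ with $s(g)=z$ and
$r(g)\notin S\cup\{x,y\}$.
Lemma~\ref{lem:small} (2) gives $\beta\in L$ containing $g$ and
$(S\setminus\{z\})\cup\{x,y\}$.
The set $\beta(S)$ avoids $x$, $y$ and $z$, so by the previous case some
$\alpha\in L$ contains $\{k_2k_1\}\cup\beta(S)$.
As $\beta$ is the identity near $x$ and $y$, the element
$\beta^{-1}\alpha\beta$ contains $\{k_2k_1\}\cup S$.
\end{proof}

\begin{theorem}\label{thm:join}
We have $L=\sA(\cK)$.
\end{theorem}

\begin{proof}
Clearly $L\subset\sA(\cK)$.
Let $\sigma(U,V)$ be a three-cycle with $U,V\subset\cK$, and put $W:=s(U)$.
Fix $x\in W$, and let $u\in U$ and $v\in V$ be the arrows with source $x$.
Choose $i$ with $x\in\cG_i$.
Since $\cG_i$ is aperiodic, there are $g,h\in\cG_i$ with source $x$
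such that the five points $x$, $r(u)$, $r(v)$, $r(g)$, $r(h)$
are distinct.
By Lemma~\ref{lem:germ}, there are $\alpha_1,\alpha_2\in L$ with
\[
\{gu^{-1},\,x,\,r(v)\}\subset\alpha_1,\qquad
\{hv^{-1},\,x,\,r(g)\}\subset\alpha_2.
\]
Their product $\alpha:=\alpha_2\alpha_1$ contains $gu^{-1}$, $hv^{-1}$
and $x$.
Hence conjugation by $\alpha$ takes $u$ to $g$ and $v$ to $h$, so that
$u$ and $v$ lie in $\alpha^{-1}\cG_i\alpha$.

This subgroupoid is open.
It therefore contains $UW_x$ and $VW_x$ for some clopen neighborhood
$W_x\subset W$ of $x$.
For every clopen set $W'\subset W_x$, \eqref{eq:conj} gives
\[
\sigma(UW',VW')\in\alpha^{-1}\sA(\cG_i)\alpha\subset L.
\]
By compactness, $W$ has a finite clopen partition refining the cover
$(W_x)_{x\in W}$.
Now \eqref{eq:split} shows that $\sigma(U,V)\in L$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prime subgroupoids}\label{sec:prime}
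%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\cH$ is aperiodic, $\cG\subsetneq\cH$ is a prime wide
open subgroupoid, and $N$ is the normalizer of $\sF(\cG)$ in $\sF(\cH)$.
We describe the overgroups of $\sF(\cG)\cap\sA(\cH)$ and deduce
the maximality criteria.
First we identify $\cG$ when it is not aperiodic.
Stabilizers of finite sets were treated by other means in
\cite[Corollary 2.3]{BBQS25}, \cite[Theorem 1.2]{GV26} and \cite{Ma26b}.

\begin{lemma}\label{lem:finite}
If $\cG$ has a finite orbit $Y$, then
\[
\cG=\{h\in\cH\mid s(h)\in Y\iff r(h)\in Y\}.
\]
In particular, all other $\cG$-orbits are infinite, and $\sF(\cG)$ is
the setwise stabilizer of $Y$ in $\sF(\cH)$.
\end{lemma}

\begin{proof}
The right-hand side is a subgroupoid containing $\cG$.
It is proper because the $\cH$-orbit containing $Y$ is infinite.
It is open because every $h\in\cH$ has a neighborhood in which no arrow
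other than $h$ has an endpoint in $Y$.
By primeness it equals $\cG$.
\end{proof}

\begin{theorem}\label{thm:overgroup}
Let $L\subset\sF(\cH)$ be a subgroup with $L\not\subset N$.
\begin{enumerate}
\item If $\cG$ is aperiodic and $\sA(\cG)\subset L$,
then $\sA(\cH)\subset L$.
\item If $\sF(\cG)\cap\sA(\cH)\subset L$, then $\sA(\cH)\subset L$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)\:
The open subgroupoid $\cK:=\bigvee_{\alpha\in L}\alpha\cG\alpha^{-1}$
contains $\cG$ and is normalized by $L$.
Since $L\not\subset N$, we have $\cK\neq\cG$, and so $\cK=\cH$.
By \eqref{eq:conj}, $L$ contains $\sA(\alpha\cG\alpha^{-1})$ for all
$\alpha\in L$.
Theorem~\ref{thm:join} gives $\sA(\cH)\subset L$.

(2)\:
By (1), we may assume that $\cG$ has a finite orbit $Y$.
As $L\not\subset\sF(\cG)$, Lemma~\ref{lem:finite} shows that some element
of $L$ moves a point $y_0\in Y$ out of $Y$.
Let $y\in Y\setminus\{y_0\}$, and take $z\notin Y$ in the $\cH$-orbit
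of $y$.
Lemma~\ref{lem:small} (2) provides $\sigma_1,\sigma_2,\sigma_3\in\sA(\cH)$
with
\[
\sigma_1(y)=z,\qquad\sigma_2(y_0)=y,\qquad\sigma_3(z)=y_0,
\]
each fixing all points of $Y\cup\{z\}$ other than the two displayed.
The product $\sigma_3\sigma_2\sigma_1$ exchanges $y$ and $y_0$ and fixes
the rest of $Y$.
It thus belongs to $\sF(\cG)\cap\sA(\cH)\subset L$.
It follows that every point of $Y$ is moved out of $Y$ by an element
of $L$.

Consequently the cofinite sets $O_\alpha:=X\setminus\alpha(Y)$,
$\alpha\in L$, cover $X$.
The groupoids $\cH|O_\alpha$ are aperiodic.
Their join is $\cH$, because an arrow from $O_\alpha$ to $O_\beta$
factors through any point of its orbit that lies in $O_\alpha\cap O_\beta$.
They are the $L$-conjugates of $\cH|(X\setminus Y)\subset\cG$, so their
alternating groups lie in $L$.
Theorem~\ref{thm:join} again gives $\sA(\cH)\subset L$.
\end{proof}

Since $\sA(\cG)\subset\sD(\cG)$, assertion (1) contains
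\cite[Theorem 6.7]{Ma26c}, the central step of that paper.

\begin{theorem}\label{thm:criterion}
Let $\Gamma$ be a group with $\sA(\cH)\subset\Gamma\subset\sF(\cH)$, and
put $M:=\Gamma\cap N$.
Then $M\neq\Gamma$, and $M$ is maximal in $\Gamma$ if and only if
$M\sA(\cH)=\Gamma$.
\end{theorem}

\begin{proof}
We first check that $\sA(\cH)\not\subset N$.
By Lemma~\ref{lem:small} (1), some $h\in\cH\setminus\cG$ has distinct
endpoints.
By Lemma~\ref{lem:finite}, at least one of them has an infinite
$\cG$-orbit, and after inverting $h$ we may assume that $s(h)$ does.
Choose $g\in\cG$ with $r(g)=s(h)$ and $s(g)\notin\{s(h),r(h)\}$.
For a small compact open bisection $U\subset\cG$ containing $g$,
the involution $\tau_U$ belongs to $\sF(\cG)$.
Lemma~\ref{lem:small} (2) gives $\alpha\in\sA(\cH)$ containing $h$ and
$s(g)$.
Then $\alpha\tau_U\alpha^{-1}$ contains $hg\notin\cG$, so $\alpha\notin N$.

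Thus $M\subsetneq M\sA(\cH)\subset\Gamma$.
Hence $M$ is proper, and if it is maximal, then $M\sA(\cH)=\Gamma$.
Conversely, assume this equality, and let $L$ be a group with
$M\subsetneq L\subset\Gamma$.
Then $L\not\subset N$ and $\sF(\cG)\cap\sA(\cH)\subset M\subset L$.
Theorem~\ref{thm:overgroup} (2) gives $\sA(\cH)\subset L$,
and so $L=\Gamma$.
\end{proof}

It remains to see why the condition is automatic for nonminimal $\cG$.
The following observation is taken from the proof of
\cite[Theorem 4.1]{Ma26c}.

\begin{lemma}\label{lem:open}
If $\cH$ is minimal and $O\subsetneq X$ is a nonempty open
$\cG$-invariant set, then $\cH|O\subset\cG$.
\end{lemma}

\begin{proof}
As $O$ is $\cG$-invariant, $\cG\cup\cH|O$ is an open subgroupoid which
leaves $O$ invariant.
It differs from $\cH$ by minimality, so it equals $\cG$.
\end{proof}

\begin{corollary}\label{cor:Matui}
The conclusions of Theorem~\ref{intro:Matui} hold whenever $\cH$ is
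minimal and purely infinite.
In particular, Theorem~\ref{intro:Matui} holds.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:quoted} (2) we have $\sA(\cH)=\sD(\cH)=\Ker\pi$.
So the condition in Theorem~\ref{thm:criterion} reads
$\pi(\Gamma\cap N)=\pi(\Gamma)$.
It is trivially satisfied for $\Gamma=\sD(\cH)$.

Suppose that $\cG$ is not minimal.
Let $O$ be the complement of the closure of a nondense $\cG$-orbit, and
let $W\subset O$ be a nonempty clopen set.
Given $\gamma\in\Gamma$, Lemma~\ref{lem:local} provides
$\beta\in\gamma\sD(\cH)\subset\Gamma$ which is the identity outside $W$.
By Lemma~\ref{lem:open}, $\beta\in\sF(\cG)\subset N$.
Thus $\pi(\gamma)=\pi(\beta)\in\pi(\Gamma\cap N)$.

The last assertion follows from Theorem~\ref{thm:quoted} (1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The trichotomy and examples}\label{sec:complements}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

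The proof of Theorem~\ref{intro:Matui} is now complete.
We add a short proof of Matui's structure theorem for prime subgroupoids,
and then illustrate the scope of Theorems~\ref{intro:join}
and~\ref{intro:general}.

\subsection{The trichotomy}

Let $\cH$ be as in Theorem~\ref{intro:Matui}, so that $X$ is the space of
infinite paths in a finite graph.
For a closed set $Y\subset X$, let $\cS_Y$ be the union of the compact
open bisections $U$ with $YU=UY$.
This is a wide open subgroupoid, and $\sF(\cS_Y)$ is the stabilizer of $Y$.
The restriction of $\cS_Y$ to $Y$ is called the regular reduction of $\cH$
to $Y$.
A groupoid is AF if it is an increasing union of compact open principal
wide subgroupoids.

\begin{theorem}[{\cite[Theorem 4.1, Corollary 3.9 and Section 5]{Ma26c}}]
\label{thm:trichotomy}
Let $\cG\subsetneq\cH$ be prime.
The number $n$ of nonempty proper closed $\cG$-invariant subsets of $X$
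is at most two.
\begin{enumerate}
\item If $n=0$, then $\cG$ is minimal, and it is AF or purely infinite.
\item If $n=2$, then the two sets $X_1,X_2$ form a clopen partition, and
$\cG=\cH|X_1\sqcup\cH|X_2$.
\item If $n=1$ and $Y$ is the set in question, then $\cG=\cS_Y$, the
regular reduction to $Y$ is minimal, and $Y$ is a nowhere dense finite
or Cantor set.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:open}, $\cG$ is minimal on each proper open invariant
set.
So there is no strict inclusion between nonempty proper open invariant
sets.
Considering the intersection and the union of two distinct such sets,
we see that they are complementary.
This gives $n\leq2$ and, with Lemma~\ref{lem:open}, assertion (2).

Let $n=1$.
The interior of $Y$ is open, invariant, proper and different from
$X\setminus Y$, so it is empty.
Primeness and $\cG\subset\cS_Y\subsetneq\cH$ give $\cG=\cS_Y$.
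The restriction of $\cG$ to $Y$ is minimal by uniqueness of $Y$.
The nonisolated points of $Y$ form a closed invariant set, which must be
$\emptyset$ or $Y$.
This proves (3).

For (1) we follow \cite[Corollary 3.9]{Ma26c}, but argue directly with
paths.
For finite paths $\mu,\nu$ with the same terminal vertex, let $Z(\nu,\mu)$
be the bisection $\mu z\mapsto\nu z$, whose source is the cylinder $Z(\mu)$.
These bisections form a basis of $\cH$.
Write $\mu\sim\nu$ if $Z(\nu,\mu)\subset\cG$.
This equivalence relation is preserved by appending a common suffix.

Suppose that $\mu\sim\mu\eta$ for some $\mu$ and some $\eta$ of positive
length.
Then $\mu\sim\mu\eta^m$ for all $m$, and the cylinders $Z(\mu\eta^m)$
shrink to a point, whose orbit is dense.
Hence compact open bisections of $\cG$ move $Z(\mu)$ into any nonempty
open set.
By minimality, every clopen set splits into finitely many pieces that can
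be moved into $Z(\mu)$, and from there into disjoint parts of any nonempty
open set.
Thus $\cG$ is purely infinite.

Otherwise, distinct prefixes of a path are never equivalent, and so $\cG$
is principal.
Let $P_m$ be the set of finite paths all of whose prefixes are equivalent
to paths of length at most $m$.
By the pigeonhole principle, $P_m$ is finite.
The compact open symmetric sets
\[
\cK_m:=\bigcup\{Z(\nu,\mu)\mid\mu,\nu\in P_m,\ \mu\sim\nu\}
\]
contain $X$ and increase to $\cG$.
Up to inversion, a nonempty product of two of the bisections defining
$\cK_m$ has the form $Z(\nu,\mu)Z(\mu\eta,\lambda)=Z(\nu\eta,\lambda)$.
Each prefix of $\nu\eta$ is a prefix of $\nu$ or is equivalent to a prefix
of $\mu\eta$, so $\nu\eta\in P_m$.
Hence $\cK_m$ is a subgroupoid, and $\cG$ is AF.
\end{proof}

\subsection{Examples}

\begin{example}
Some assumption on the orbits is needed in Theorem~\ref{intro:join}.
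Let $\cH$ be the groupoid of a free action of $\Z/2*\Z/2$ on a Cantor set.
It is the join of the groupoids of the two free factors.
Their orbits have two points, so their alternating groups are trivial,
whereas $\sA(\cH)$ is not.
\end{example}

\begin{example}
Let $\cH$ be the product of two copies of the groupoid of the full
$2$-shift.
Then $\sF(\cH)$ is Brin's group $2V$, which is simple \cite{Br04} and
therefore equals $\sA(\cH)$.
By Theorem~\ref{intro:general}, the normalizer of $\sF(\cG)$ is a maximal
subgroup of $2V$ for every prime $\cG\subsetneq\cH$.

For instance, let $p$ be a prime number, and let $\xi:\cH\to\Z/p$ record
the total change of length in the replacement of a pair of prefixes.
The subgroupoid $\cG:=\Ker\xi$ is wide, open and proper.
It is minimal because it contains all replacements preserving both lengths.
An open subgroupoid $\cK\supsetneq\cG$ contains a nonempty open bisection
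on which $\xi$ is a constant $a\neq0$.
By minimality of $\cG$, every point is the source of an arrow of $\cK$
with $\xi=a$, and hence of an arrow of $\cK$ with any given value of $\xi$.
So for each $h\in\cH$ there is $k\in\cK$ with $s(k)=s(h)$ and
$hk^{-1}\in\cG$.
Thus $\cK=\cH$, and $\cG$ is prime.
\end{example}

\end{document}
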